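\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\dG}{d_\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
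\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Fourth-order Wentzell problems: a short proof]{Fourth-order Wentzell problems on Lipschitz domains: a short proof of generation and domain regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Plo\ss: on a bounded Lipschitz domain, the operator $B(\alpha B)$, where $B=-\Div Q\nabla$ and $Q\in C^{1,1}$, gives rise under Wentzell and Robin boundary conditions to an analytic semigroup on $L^2(\Omega)\times L^2(\Gamma)$, and its domain is characterized by $H^{3/2}$-regularity. Generation follows from von Neumann's theorem on $T^*T$, with $T^*$ read off from the symmetry of the Robin solution operator. The $H^{3/2}$-regularity, previously taken from sharp trace theory, is proved by integration by parts against a weight built from one positive solution. No singular integrals, maximal functions or Carleson measures are used. We also recover the H\"older continuity of solutions.
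\end{abstract}

\maketitle

\section{Introduction}

Wentzell boundary conditions describe systems whose boundary can store energy and exchange it with the interior (cf.\ \cite{Gol06}). Let $\Omega\subseteq\R^d$ be a bounded domain with Lipschitz boundary $\Gamma$, let $B=-\Div Q\nabla$ have co-normal derivative $\partial_\nu^Q$, and write $\partial_\delta:=\partial_\nu^Q+\delta\tr$ for the Robin trace. With coefficients as in Hypotheses~\ref{hyp1} and~\ref{hyp2} below, we consider
\begin{alignat}{2}
\partial_tu+B(\alpha Bu)&=0&\quad&\text{in }(0,\infty)\times\Omega,\label{W1}\\
\tr B(\alpha Bu)-\beta\partial_\delta(\alpha Bu)-\gamma\tr u&=0&&\text{on }(0,\infty)\times\Gamma,\label{W2}\\
\partial_\delta u&=0&&\text{on }(0,\infty)\times\Gamma,\label{W3}\\
u|_{t=0}&=u_{1,0}&&\text{in }\Omega.\label{W4}
\end{alignat}
As usual, one treats the trace as a second unknown and studies $\uu=(u_1,u_2)$ in $\Hh=L^2(\Omega)\times L^2(\Gamma)$. This leads to the decoupled system
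\begin{alignat}{2}
\partial_tu_1+B(\alpha Bu_1)&=0&\quad&\text{in }(0,\infty)\times\Omega,\label{D1}\\
\partial_tu_2+\beta\partial_\delta(\alpha Bu_1)+\gamma u_2&=0&&\text{on }(0,\infty)\times\Gamma,\label{D2}\\
u_2=\tr u_1,\qquad \partial_\nu^Qu_1+\delta u_2&=0&&\text{on }(0,\infty)\times\Gamma,\label{D3}\\
\uu|_{t=0}&=\uu_0,&&\label{D4}
\end{alignat}
where the components of $\uu_0=(u_{1,0},u_{2,0})\in\Hh$ need not be related. Equations \eqref{D1} and \eqref{D2} read $\partial_t\uu+\Aa\uu=0$ with
\begin{equation}\label{DefA}
\Aa=\begin{pmatrix}B(\alpha B)&0\\ \beta\partial_\delta(\alpha B)&\gamma\end{pmatrix}.
\end{equation}

Second-order Wentzell problems were treated by forms on the product space in \cite{AMPR03,Nit11}. Denk, Kunze and Plo\ss\ \cite{DKP21} solved the problem for the Bi-Laplacian on Lipschitz domains; for a recent variant with surface diffusion on $C^4$-domains, see \cite{CEM26}. The result we are concerned with is the main theorem of Plo\ss\ \cite[Theorems~3.18 and~3.20]{Plo24}. It states that $-\Aa$, on the domain given by \eqref{D3} and $u_1,\alpha Bu_1\in H^{3/2}_B(\Omega)$, generates an analytic semigroup that solves both systems. His proof works with two nested forms, minimal and maximal realizations of $B$, and two abstract Neumann traces. These are identified by means of a parameter-elliptic estimate in negative Sobolev spaces, a Hahn--Banach density argument, and the sharp trace theory of Behrndt, Gesztesy and Mitrea \cite{BGM22}.

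The last ingredient is the deep one. For the Laplacian it goes back to Jerison and Kenig \cite{JK81,JK95} and rests on Dahlberg's area integral estimate \cite{Dah80}. The proofs of that estimate are reviewed in \cite{JK26}. In general dimension they use good-$\lambda$ inequalities \cite{Dah80}, an adapted distance together with Carleson measures \cite{DKPV97}, or layer potentials \cite{FMM98}.

We prove the theorem of Plo\ss\ under his hypotheses, using no result of \cite{Plo24,DKP21,BGM22} and none of this harmonic analysis. In Section~\ref{Abstract} we write $\Aa$ as a bounded perturbation of $T^*\alpha T$. One short lemma computes $T^*$ and gives the whole theorem, except that $H^{3/2}_B(\Omega)$ is replaced by the domain of the weak co-normal derivative (Theorem~\ref{Gen}). In Section~\ref{Appl} we show that these two spaces agree (Theorem~\ref{Reg}), and the main result, Theorem~\ref{Main}, follows. The idea is to take a positive solution $G$ vanishing on $\Gamma$ and an inward vector field $X$, and to use $h=X\cdot\nabla G-\eps|\nabla G|$ as a weight. Being concave in $\nabla G$, this function is a supersolution up to lower-order terms, with a gain that controls $\nabla^2G$. Section~\ref{Further} deals with H\"older regularity.

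The results are known, and several ingredients of the proof are borrowed. Computing an adjoint through a solution operator is familiar from boundary triples \cite{BHS20}. The model for Proposition~\ref{Apriori} is the first proof in Coifman, Jones and Semmes \cite{CJS89}, which uses Green's formula in the plane; here $G$ takes the place of the imaginary part of their conformal map. One of our integrations by parts adapts that of \cite{DKPV97}. The Rellich identity and the exhaustion by smoother domains are used as in \cite[Chapter~5]{Nec67}. Other sources are named where they occur. We are not aware of an earlier proof of the $H^{3/2}$-theorem based on the weight $h$.

\section{The abstract setting}\label{Abstract}

\begin{hyp}\label{hyp1}
The set $\Omega\subseteq\R^d$ is a bounded domain with Lipschitz boundary $\Gamma$. The matrix $Q\in L^\infty(\Omega,\R^{d\times d})$ is symmetric and uniformly positive definite. The functions $\alpha\in L^\infty(\Omega,\R)$ and $\beta,\gamma,\delta\in L^\infty(\Gamma,\R)$ satisfy $\delta\ge0$ and $\alpha,\beta\ge\eta$ for a constant $\eta>0$.
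\end{hyp}

A subscript such as $\Omega$ or $\Gamma$ on a norm or inner product refers to $L^2$ of that set. We equip $\Hh$ with the inner product $\la u_1,v_1\ra_\Omega+\la\beta^{-1}u_2,v_2\ra_\Gamma$.

\subsection{Realizations of the second-order operator}

\begin{definition}
For $s\ge1$ let $H^s_B(\Omega)$ consist of all $u\in H^s(\Omega)$ for which the distribution $Bu$ lies in $L^2(\Omega)$, with norm $\|u\|_{H^s(\Omega)}+\|Bu\|_\Omega$. Let $\Dd$ be the space of all $u\in H^1_B(\Omega)$ for which some $g\in L^2(\Gamma)$ satisfies
\[
\la Q\nabla u,\nabla v\ra_\Omega-\la Bu,v\ra_\Omega=\la g,\tr v\ra_\Gamma\qquad(v\in H^1(\Omega)).
\]
As $\tr H^1(\Omega)$ is dense in $L^2(\Gamma)$, the function $g$ is unique. We set $\partial_\nu^Qu:=g$.
\end{definition}

We give $H^1(\Omega)$ the equivalent inner product
\[
\bb(u,v):=\la Q\nabla u,\nabla v\ra_\Omega+\la u,v\ra_\Omega+\la\delta\tr u,\tr v\ra_\Gamma
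\]
and consider the bounded operators
\[
J\colon H^1(\Omega)\to\Hh,\quad Ju=(u,\tr u),\qquad\quad P\colon\Hh\to L^2(\Omega),\quad P(f,g)=f.
\]
Clearly $P^*f=(f,0)$. The relation $u=J^*(f,g)$ means that $\bb(u,v)=\la f,v\ra_\Omega+\la\beta^{-1}g,\tr v\ra_\Gamma$ for all $v\in H^1(\Omega)$. Inserting test functions first and general $v$ afterwards, we see that $J^*$ solves the Robin problem:
\begin{equation}\label{Robin}
u=J^*(f,g)\quad\Longleftrightarrow\quad u\in\Dd,\quad u+Bu=f,\quad\beta\partial_\delta u=g.
\end{equation}

\begin{lemma}\label{Adj}
Define an operator $T$ from $\Hh$ to $L^2(\Omega)$ by
\[
D(T)=\{Ju\mid u\in\Dd,\ \partial_\delta u=0\},\qquad TJu=Bu.
\]
Then $T$ is closed and densely defined, $D(T^*)=\Dd$, and $T^*w=(Bw,\beta\partial_\delta w)$.
\end{lemma}

\begin{proof}
Let $T'w:=(Bw,\beta\partial_\delta w)$ for $w\in\Dd\subseteq L^2(\Omega)$. By \eqref{Robin}, the operators $T+P$ and $T'+P^*$ are bijective, with
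\[
(T+P)^{-1}=JJ^*P^*,\qquad(T'+P^*)^{-1}=PJJ^*.
\]
These two bounded injective operators are adjoint to each other. Hence both have dense range, and their inverses are closed, densely defined and adjoint to each other. Subtracting the bounded operators $P$ and $P^*$ gives the claim.
\end{proof}

\subsection{The semigroup on the product space}

A \emph{solution} of \eqref{D1}--\eqref{D4} is a function $\uu\in C([0,\infty),\Hh)\cap C^1((0,\infty),\Hh)$ that has $u_1(t),\alpha Bu_1(t)\in\Dd$ for $t>0$ and satisfies these equations.

\begin{theorem}\label{Gen}
Assume Hypothesis~\ref{hyp1}, and let $\Aa$ be given by \eqref{DefA} on
\[
D(\Aa)=\{Ju\mid u\in\Dd,\ \alpha Bu\in\Dd,\ \partial_\delta u=0\}.
\]
\begin{enumerate}[\upshape(i)]
\item $\Aa$ is self-adjoint and $-\Aa$ generates an analytic $C_0$-semigroup $\Tt$ on $\Hh$.
\item For $\uu_0\in\Hh$, the unique solution of \eqref{D1}--\eqref{D4} is $\uu(t)=\Tt(t)\uu_0$.
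\item We have $\uu(t)\in D(\Aa^\infty)$ for $t>0$, and $u_1$ solves \eqref{W1}--\eqref{W4}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Lemma~\ref{Adj} shows that $\Aa\uu=T^*\alpha T\uu+(0,\gamma u_2)$, with equality of domains. Since $\sqrt\alpha$ is bounded and boundedly invertible, $\sqrt\alpha\,T$ is closed and densely defined with adjoint $T^*\sqrt\alpha$. By von Neumann's theorem \cite[Theorem~V.3.24]{Kat95}, $T^*\alpha T=(\sqrt\alpha\,T)^*(\sqrt\alpha\,T)$ is self-adjoint and non-negative. So $\Aa$ is self-adjoint with $\Aa\ge-\|\gamma\|_\infty$, and the spectral theorem provides $\Tt$.

(ii) The system says that $\uu(t)\in D(\Aa)$ and $\partial_t\uu+\Aa\uu=0$ for $t>0$, with $\uu(0)=\uu_0$. Thus $\Tt(t)\uu_0$ is a solution. Uniqueness follows from $\partial_t\|\uu\|_\Hh^2\le2\|\gamma\|_\infty\|\uu\|_\Hh^2$.

(iii) Analyticity gives $\uu(t)\in D(\Aa^\infty)$. In particular $\Aa\uu(t)\in D(\Aa)$, so its second component is the trace of its first. This is \eqref{W2}. The other equations are contained in (ii).
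\end{proof}

\section{Application to operators with $C^{1,1}$-coefficients}\label{Appl}

\begin{hyp}\label{hyp2}
The matrix $Q$ is of class $C^{1,1}$, symmetric and uniformly positive definite on a neighborhood of $\overline\Omega$.
\end{hyp}

It remains to show that $\Dd=H^{3/2}_B(\Omega)$ under this additional hypothesis. For $d=1$ both spaces equal $H^2(\Omega)$, so let $d\ge2$. As $Q$ is real, it suffices to consider real-valued functions. We put $\dG:=\dist(\cdot,\Gamma)$. The positive constants $c,C$ and those implied by $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $\Omega$, $Q$ and auxiliary objects fixed once and for all.

Besides the maximum principle, Harnack's inequality and interior regularity \cite[Chapters~8 and~9]{GT01}, we use the following classical facts.
\begin{enumerate}[(F1)]
\item Let $G\in C(\overline\Omega)$ be positive in $\Omega$ and zero on $\Gamma$, with $BG=0$ near $\Gamma$, and let $\theta>0$. Then there are $C,\sigma,r_0>0$ such that $G(x)\le C(|x-y|/r)^\sigma G(z)$ whenever $y\in\Gamma$, $x,z\in\Omega$, $|x-y|,|z-y|<r<r_0$ and $\dG(z)\ge\theta r$. This combines the boundary H\"older estimate \cite[Theorem~8.27]{GT01} with the bound of Carleson type in \cite[Theorem~1.1]{CFMS81}, and it holds even for bounded measurable $Q$.
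\item On a bounded open set with $C^2$-boundary, the weak solution of $u+Bu=f\in L^2$ with co-normal data of class $C^1$ belongs to $H^2$ \cite[Theorem~4.18]{McL00}.
\item $H^{3/2}(\Omega)$ consists of all $u\in H^1(\Omega)$ with $\nabla u\in H^{1/2}(\Omega)$. The space $H^{1/2}(\Omega)=[L^2(\Omega),H^1(\Omega)]_{1/2}$ has the equivalent squared norm
\[
\|v\|_\Omega^2+\int_\Omega\int_\Omega\frac{|v(x)-v(y)|^2}{|x-y|^{d+1}}\,dx\,dy,
\]
see \cite[Chapter~3 and Appendix~B]{McL00}. Moreover, by \cite[Chapter~1, Theorem~3.1]{LM72},
\[
L^2(0,t_0;H^1(\Omega))\cap H^1(0,t_0;L^2(\Omega))\hookrightarrow C([0,t_0],H^{1/2}(\Omega)).
\]
\end{enumerate}

\subsection{A weight adapted to the boundary}

Cover $\Gamma$ by finitely many open cylinders $Z_k$ with unit axis vectors $e_k$ such that, near $\overline{Z_k}$, the domain $\Omega$ is the region above a Lipschitz graph in direction $e_k$. Fix $0\le\zeta\in C_c^\infty(\Omega)$ with $\zeta\ne0$, and let $G\in H^1_0(\Omega)$ solve $BG=\zeta$. Then $G$ is positive in $\Omega$ and vanishes continuously on $\Gamma$. It belongs to $W^{3,q}_{\rm loc}(\Omega)$ for all $q<\infty$, and hence to $C^2(\Omega)$ \cite[Theorems~8.19, 8.30 and~9.19]{GT01}.

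The first lemma is well known in free boundary theory; for harmonic functions it is due to Caffarelli \cite{Caf87}.

\begin{lemma}\label{Mono}
There is $r_1>0$ such that $e_k\cdot\nabla G\approx|\nabla G|\approx G/\dG$ on $\Omega\cap Z_k\cap\{\dG<r_1\}$ for every $k$.
\end{lemma}

\begin{proof}
Harnack's inequality and the interior gradient estimate give $|\nabla G|\lesssim G/\dG$ near $\Gamma$. It remains to bound $e\cdot\nabla G$ from below, where $e=e_k$. By (F1) with $z=x+te$ and $r=3t$, we have
\begin{equation}\label{Decay}
G(x)\le C_0\,(\dG(x)/t)^\sigma\,G(x+te)
\end{equation}
for $x\in\Omega$ near $\overline{Z_k}$ and $\dG(x)\le t\le t_0$, with $t_0>0$ small.

Consider the class $\Kk$ of pairs $(U,g)$ with the following properties. The set $U$ is the region above an entire graph in direction $e$, with the same Lipschitz bound as in $Z_k$. The function $g>0$ solves $\Div Q(y)\nabla g=0$ in $U$ for some fixed $y\in\Gamma$. It satisfies \eqref{Decay}, with $\partial U$ in place of $\Gamma$, for all $x\in U$ and all $t\ge\dist(x,\partial U)$. Finally, $0\in U$ and $\dist(0,\partial U)=g(0)=1$.

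By the Arzel\`a--Ascoli theorem, Harnack's inequality and interior estimates, $\Kk$ is sequentially compact for locally uniform convergence of the graphs and $C^1_{\rm loc}$-convergence of the functions. For the same reasons, if $x_n\in\Omega\cap Z_k$ and $\dG(x_n)\to0$, then a subsequence of $G(x_n+\dG(x_n)\,\cdot\,)/G(x_n)$ converges to an element of $\Kk$. So it suffices to show that $e\cdot\nabla g(0)>0$ for all $(U,g)\in\Kk$.

Let $\mu$ be the supremum of $1/g(te)$ over $\Kk$ and $t>0$. Translating and rescaling, we get
\[
g(x)\le\mu\,g(x+te)\qquad((U,g)\in\Kk,\ x\in U,\ t>0).
\]
Uniformly on $\Kk$, the quotient $1/g(te)$ tends to $1$ as $t\to0$ and, by \eqref{Decay}, to $0$ as $t\to\infty$. If $\mu>1$, the supremum is therefore attained at some $g$ and $t$. The non-negative solution $\mu g(\cdot+te)-g$ then vanishes at $0$, hence throughout $U$, which contradicts \eqref{Decay} near $\partial U$. Thus $\mu\le1$, and $e\cdot\nabla g$ is a non-negative solution for every $(U,g)\in\Kk$. It is not identically zero, as $g(te)\to\infty$. So it is positive.
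\end{proof}

Choose $0\le\chi_k\in C_c^\infty(Z_k\cap\{\dG<r_1\})$ such that $\chi:=\sum_k\chi_k\le1$, with $\chi=1$ near $\Gamma$, and put $X:=\sum_k\chi_ke_k$. The outer normal satisfies $X\cdot\nu\le-c$ almost everywhere on $\Gamma$. By Lemma~\ref{Mono} there is $\eps>0$ with $X\cdot\nabla G\ge2\eps\chi|\nabla G|$ in $\Omega$. We define
\[
h:=X\cdot\nabla G-\eps\chi|\nabla G|+1-\chi,\qquad p:=\frac{\nabla G}{h},\qquad\kappa:=1+\frac{|\nabla^2G|}{h}.
\]
The function $h$ is positive and lies in $W^{2,q}_{\rm loc}(\Omega)$ for all $q<\infty$. Near $\Gamma$ we have $h\approx|\nabla G|$. Consequently,
\begin{equation}\label{Size}
\begin{gathered}
G/h\approx\dG,\qquad|p|\lesssim1,\qquad|\nabla h|/h+|\nabla p|\lesssim\kappa\qquad\text{in }\Omega,\\
|p|\approx1\qquad\text{in }\Omega\cap\supp X.
\end{gathered}
\end{equation}
The next computation is a form of Bochner's formula, as used by Sternberg and Zumbrun \cite{SZ98}.

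\begin{lemma}\label{Super}
We have $Bh\ge(c\kappa^2-C)h$ almost everywhere in $\Omega$.
\end{lemma}

\begin{proof}
Where $\nabla G\ne0$, write $\nabla G=mn$ with $m=|\nabla G|$. Differentiating $BG=\zeta$ and $|n|^2=1$, we obtain
\[
B\partial_jG=\partial_j\zeta+\Div((\partial_jQ)\nabla G),\qquad Bm=n\cdot B\nabla G-m\sum_jQ\nabla n_j\cdot\nabla n_j.
\]
In particular $Bh$ is locally bounded in $\Omega$. So we need only work near $\Gamma$, where $\zeta=0$, $\chi=1$ and $m\approx h$. There $B\nabla G$ and $B(X\cdot\nabla G)$ are $O(\kappa h)$, whence
\[
Bh\ge c\,h|\nabla n|^2-C\kappa h.
\]
In an orthonormal basis containing $n$, the matrix $m\nabla n=(I-nn^\top)\nabla^2G$ controls every entry of the symmetric matrix $\nabla^2G$ except $n\cdot\nabla^2G\,n$. That entry is controlled by the others, because $\sum_{i,j}Q_{ij}\partial_i\partial_jG=O(m)$ and $Qn\cdot n\gtrsim1$. Thus $\kappa\lesssim1+|\nabla n|$, and Young's inequality gives the claim.
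\end{proof}

\subsection{On the co-normal derivative}

Let $\tau>0$ be so small that $\chi=1$ on $\{G\le\tau\}$. The sets $\Omega_\tau:=\{G>\tau\}\Subset\Omega$ increase to $\Omega$ as $\tau\to0$. They have $C^2$-boundary $\Gamma_\tau=\{G=\tau\}$, and the outer normal $\nu=-\nabla G/|\nabla G|$ satisfies $X\cdot\nu\le-2\eps$. All constants below are independent of $\tau$. The divergence theorem gives
\begin{equation}\label{Flux}
\|v\|_{\Gamma_\tau}^2\approx-\int_{\Omega_\tau}\Div(v^2X)\lesssim\|v\|_{H^1(\Omega_\tau)}^2,
\end{equation}
and likewise for $\Gamma$ and $\Omega$. Hence
\begin{equation}\label{Limsup}
\limsup_{\tau\to0}\|v\|_{\Gamma_\tau}\lesssim\|\tr v\|_\Gamma\qquad(v\in H^1(\Omega)).
\end{equation}
On $\Omega_\tau$ we use the weight $\rho:=(G-\tau)/h$. It vanishes on $\Gamma_\tau$, and \eqref{Size} yields
\begin{equation}\label{Rho}
0\le\rho\lesssim\dG\lesssim1,\qquad\nabla\rho=p-\rho\,\nabla h/h=p+O(\rho\kappa).
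\end{equation}

\begin{proposition}\label{Apriori}
Let $u\in H^2(\Omega_\tau)$ and $E:=\|\nabla u\|_{\Omega_\tau}^2+\|Bu\|_{\Omega_\tau}^2$. Then
\[
\int_{\Omega_\tau}\rho|\nabla^2u|^2+E\;\approx\;\|\nabla u\|_{\Gamma_\tau}^2+E\;\approx\;\|\nu\cdot Q\nabla u\|_{\Gamma_\tau}^2+E.
\]
\end{proposition}

\begin{proof}
By density we may assume $u\in C^\infty(\overline{\Omega_\tau})$. Unmarked integrals are over $\Omega_\tau$. Each derivative $v=\partial_ju$ satisfies
\begin{equation}\label{Diff}
Bv=\partial_jBu+\Div((\partial_jQ)\nabla u)=:\Div F,\qquad|F|\lesssim|Bu|+|\nabla u|.
\end{equation}
Put
\[
N:=\|v\|_{\Gamma_\tau}^2,\qquad S:=\int\rho|\nabla v|^2,\qquad K:=\int\rho\kappa^2v^2.
\]
Parts (i) and (ii) below, summed over $j$, give the first equivalence, and (iii) gives the second.

\smallskip
(i) \emph{We show $S+K\lesssim N+E$.} For $w:=v/h$, the product rule gives Picone's identity
\[
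2h\,Q\nabla w\cdot\nabla w+w^2Bh=2wBv-B(hw^2).
\]
Multiply it by $G-\tau=\rho h$, which vanishes on $\Gamma_\tau$, and integrate. By \eqref{Diff} and Green's formula,
\begin{multline*}
\int\rho\Big(2h^2Q\nabla w\cdot\nabla w+v^2\,\frac{Bh}{h}\Big)\\
=-2\int F\cdot(vp+\rho h\nabla w)-\int\zeta hw^2-\int_{\Gamma_\tau}v^2\,\nu\cdot Qp.
\end{multline*}
On the left we apply Lemma~\ref{Super}. On the right we drop the non-positive term with $\zeta$ and absorb $\nabla w$ by Young's inequality. As $\rho$ and $p$ are bounded, this gives
\[
\int\rho\,(h^2|\nabla w|^2+\kappa^2v^2)\lesssim N+E.
\]
The claim follows, since $|\nabla v|\lesssim h|\nabla w|+\kappa|v|$ by \eqref{Size}.

\smallskip
(ii) \emph{We show $N\lesssim S+E$.} In view of \eqref{Flux}, we have to estimate $\int X\cdot\nabla(v^2)$. On $\Omega\cap\supp X$ define
\[
a:=\frac{X\cdot p}{Qp\cdot p},\qquad Y:=X-aQp,\qquad M:=aQ+\frac{pY^\top-Yp^\top}{|p|^2},
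\]
and extend these by zero to $C^1$-functions on $\Omega$. By \eqref{Size}, $a$ and $M$ are bounded and have gradients $O(\kappa)$. Since $p\cdot Y=0$, we have $p^\top M=X^\top$. The matrix $M-aQ$ is antisymmetric, so it contributes no second derivatives to $\Div(M\nabla(v^2))$. With \eqref{Rho} and \eqref{Diff} we obtain
\[
\Div\big(\rho M\nabla(v^2)\big)=X\cdot\nabla(v^2)+2\rho a\,(Q\nabla v\cdot\nabla v-v\Div F)+O(\rho\kappa|v||\nabla v|).
\]
The left-hand side has integral zero. Moreover, $-\int\rho av\Div F=\int F\cdot\nabla(\rho av)$, where $|\nabla(\rho av)|\lesssim|v|+\rho\kappa|v|+\rho|\nabla v|$. Hence \eqref{Flux} and the Cauchy--Schwarz inequality give
\[
N\lesssim S+E+(S+E)^{1/2}K^{1/2}.
\]
Now insert $K\lesssim N+E$ from (i) and absorb the finite quantity $N$.

\smallskip
(iii) The Rellich identity reads
\[
\Div\big((Q\nabla u\cdot\nabla u)X-2(X\cdot\nabla u)Q\nabla u\big)=2(X\cdot\nabla u)Bu+O(|\nabla u|^2).
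\]
Integrating it and using $X\cdot\nu\le-2\eps$, we find
\[
\|\nabla u\|_{\Gamma_\tau}^2\lesssim\|\nabla u\|_{\Gamma_\tau}\|\nu\cdot Q\nabla u\|_{\Gamma_\tau}+E.
\]
Thus $\|\nabla u\|_{\Gamma_\tau}^2\lesssim\|\nu\cdot Q\nabla u\|_{\Gamma_\tau}^2+E$. The converse bound is obvious.
\end{proof}

We now let $\tau\to0$. The comparison of weighted and fractional norms in parts (iii) and (iv) of the next proof is standard, cf.\ \cite[Section~4]{JK95}.

\begin{theorem}\label{Reg}
We have $\Dd=H^{3/2}_B(\Omega)$, and $C^\infty(\overline\Omega)$ is dense in this space. The map $\partial_\nu^Q\colon H^{3/2}_B(\Omega)\to L^2(\Gamma)$ is the unique continuous extension of $u\mapsto\nu\cdot\tr Q\nabla u$ from $C^\infty(\overline\Omega)$.
\end{theorem}

\begin{proof}
Recall that $H^1_B(\Omega)\subseteq H^2_{\rm loc}(\Omega)$. We compare both spaces with the Hilbert space $W$ of all $u\in H^1_B(\Omega)$ such that
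\[
\|u\|_W^2:=\|u\|_{H^1(\Omega)}^2+\|Bu\|_\Omega^2+\int_\Omega\dG|\nabla^2u|^2<\infty.
\]

(i) \emph{$W\subseteq\Dd$.} For $u\in W$, Proposition~\ref{Apriori} and \eqref{Rho} give $\|\nu\cdot Q\nabla u\|_{\Gamma_\tau}\lesssim\|u\|_W$. By Green's formula on $\Omega_\tau$ and \eqref{Limsup}, every $v\in H^1(\Omega)$ satisfies
\[
|\la Q\nabla u,\nabla v\ra_\Omega-\la Bu,v\ra_\Omega|=\lim_{\tau\to0}|\la\nu\cdot Q\nabla u,v\ra_{\Gamma_\tau}|\lesssim\|u\|_W\|\tr v\|_\Gamma.
\]
The Riesz representation theorem yields $u\in\Dd$ and $\|\partial_\nu^Qu\|_\Gamma\lesssim\|u\|_W$.

\smallskip
(ii) \emph{$\Dd\subseteq W$.} The elements of $\Dd$ are the weak solutions of $u+Bu=f$, $\partial_\nu^Qu=g$ with $(f,g)\in\Hh$, and $u\in H^1(\Omega)$ depends continuously on $(f,g)$. As $W$ is complete, it suffices to prove $\|u\|_W\lesssim\|f\|_\Omega+\|g\|_\Gamma$ for a dense subspace of boundary data. We take $g=\psi X\cdot\nu$ with $\psi\in C^\infty(\overline\Omega)$. These functions are dense in $L^2(\Gamma)$, because $|X\cdot\nu|\approx1$.

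Let $u_\tau\in H^1(\Omega_\tau)$ be the weak solution on $\Omega_\tau$ with data $f$ and $\psi X\cdot\nu$, that is,
\begin{equation}\label{Approx}
\int_{\Omega_\tau}(Q\nabla u_\tau\cdot\nabla v+u_\tau v)=\int_{\Omega_\tau}\big(fv+\Div(\psi vX)\big)\qquad(v\in H^1(\Omega_\tau)).
\end{equation}
By (F2), $u_\tau\in H^2(\Omega_\tau)$. Taking $v=u_\tau$ and using \eqref{Flux}, and then applying Proposition~\ref{Apriori}, we get
\[
\|u_\tau\|_{H^1(\Omega_\tau)}^2+\int_{\Omega_\tau}\rho|\nabla^2u_\tau|^2\lesssim\|f\|_\Omega^2+\|\psi\|_{\Gamma_\tau}^2.
\]
Here $\limsup_{\tau\to0}\|\psi\|_{\Gamma_\tau}\lesssim\|g\|_\Gamma$ by \eqref{Limsup}. Along a sequence $\tau\to0$, the zero extensions of $u_\tau$ and $\nabla u_\tau$ therefore converge weakly in $L^2(\Omega)$ to a function in $H^1(\Omega)$ and to its gradient. Passing to the limit in \eqref{Approx} identifies this function as $u$. On any compact subset of $\Omega$ we have $\rho\ge G/(2h)\gtrsim\dG$ for small $\tau$, with a constant independent of the subset. Weak lower semicontinuity gives the required bound.

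\smallskip
(iii) \emph{$H^{3/2}_B(\Omega)\hookrightarrow W$.} Cover $\Omega$ by Whitney cubes $I$, of side length $\ell\approx\dG$, whose doubles $2I$ lie in $\Omega$ and have bounded overlap. For $u\in H^{3/2}_B(\Omega)$, the function $v=\partial_ju$ solves \eqref{Diff} weakly. If $\bar v$ is its mean over $2I$, Caccioppoli's inequality gives
\begin{align*}
\ell\int_I|\nabla v|^2&\lesssim\frac1\ell\int_{2I}|v-\bar v|^2+\ell\int_{2I}|F|^2\\
&\lesssim\int_{2I}\int_{2I}\frac{|v(x)-v(y)|^2}{|x-y|^{d+1}}\,dx\,dy+\int_{2I}|F|^2.
\end{align*}
Sum over $I$ and use (F3).

\smallskip
(iv) \emph{$W\hookrightarrow H^{3/2}_B(\Omega)$, and $H^2(\Omega)$ is dense.} Multiplication by $1-\chi$ is bounded from $W$ to $H^2(\Omega)$, and multiplication by $\chi_k$ is bounded on $W$. So we may replace $u\in W$ by $\chi_ku$, extended by zero. For $x\in\Omega$ and $0<t<t_0$, with $t_0$ small, put $u^t(x):=u(x+te_k)$. If $y=x+te_k\in\supp\chi_k$, then $y\in\Omega$ and $t\lesssim\dG(y)$. Hence $u^t\in H^2(\Omega)$ and, by Fubini's theorem,
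\[
\sup_{0<t<t_0}t\,\|u^t\|_{H^2(\Omega)}^2+\int_0^{t_0}\|u^t\|_{H^2(\Omega)}^2\,dt\lesssim\|u\|_W^2.
\]
As $\partial_t\nabla u^t=\nabla^2u^t\,e_k$, the embedding in (F3) applies to $t\mapsto\nabla u^t$. Since $u^t\to u$ in $H^1(\Omega)$ as $t\to0$, it shows that $\|u\|_{H^{3/2}(\Omega)}\lesssim\|u\|_W$ and that $u^t\to u$ in $H^{3/2}(\Omega)$. Furthermore, with the same notation for translates,
\[
\|Bu^t-(Bu)^t\|_\Omega=\|\Div((Q^t-Q)\nabla u^t)\|_\Omega\lesssim t\,\|u^t\|_{H^2(\Omega)}\lesssim t^{1/2}\|u\|_W.
\]
So $u^t\to u$ in $H^{3/2}_B(\Omega)$.

\smallskip
Thus $\Dd=W=H^{3/2}_B(\Omega)$, and $\partial_\nu^Q$ is continuous by (i) and (iii). The space $C^\infty(\overline\Omega)$ is dense in $H^2(\Omega)$, hence in $H^{3/2}_B(\Omega)$. On it, $\partial_\nu^Qu=\nu\cdot\tr Q\nabla u$ by the divergence theorem.
\end{proof}

\subsection{On the fourth-order problem}

We arrive at the main result. The operator $\Aa$ is the one denoted by $\Aa_\delta$ in \cite{Plo24}.

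\begin{theorem}[Plo\ss]\label{Main}
Assume Hypotheses~\ref{hyp1} and~\ref{hyp2}. The classical co-normal derivative has a unique continuous extension $\partial_\nu^Q\colon H^{3/2}_B(\Omega)\to L^2(\Gamma)$. The operator $\Aa$ given by \eqref{DefA} on
\[
D(\Aa)=\{\uu\in\Hh\mid u_1,\,\alpha Bu_1\in H^{3/2}_B(\Omega),\ u_2=\tr u_1,\ \partial_\nu^Qu_1+\delta\tr u_1=0\}
\]
is self-adjoint, and $-\Aa$ generates an analytic semigroup $\Tt$ on $\Hh$. For every $\uu_0\in\Hh$, the system \eqref{D1}--\eqref{D4} has exactly one solution, namely $\uu(t)=\Tt(t)\uu_0$. It satisfies $\uu(t)\in D(\Aa^\infty)$ for $t>0$, and its first component solves the Wentzell problem \eqref{W1}--\eqref{W4}.
\end{theorem}

\begin{proof}
Combine Theorems~\ref{Gen} and~\ref{Reg}.
\end{proof}

\section{H\"older regularity of the solution}\label{Further}

Theorem~\ref{Main} does not depend on this section. We add it because \eqref{Robin} also shortens the bootstrapping argument of \cite{DKP21} and \cite[Theorem~4.7]{Plo24}, and frees it from Hypothesis~\ref{hyp2}. As there, the input is the De Giorgi--Nash theorem up to the boundary. We use the version \cite[Theorem~3.14]{Nit11}: for $q>d\ge2$ there is $\vartheta\in(0,1)$ such that weak solutions of the Robin problem with data in $L^{q/2}(\Omega)\times L^{q-1}(\Gamma)$ belong to $C^{0,\vartheta}(\overline\Omega)$.

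\begin{theorem}
Assume Hypothesis~\ref{hyp1}. There are $n\in\mathbb N$ and $\vartheta\in(0,1)$ such that $u_1\in C^{0,\vartheta}(\overline\Omega)$ for all $\uu\in D(\Aa^{n+1})$. In particular, the solution of \eqref{D1}--\eqref{D4} is H\"older continuous at every time $t>0$.
\end{theorem}

\begin{proof}
For $d=1$ this is Sobolev's embedding, so let $d\ge2$. Put $\Ll^q:=L^q(\Omega)\times L^q(\Gamma)$ and $R:=JJ^*$. By the quoted result and the closed graph theorem, $J^*\colon\Ll^{d+1}\to C^{0,\vartheta}(\overline\Omega)$ is bounded, and hence so is $R\colon\Ll^{d+1}\to\Ll^\infty$. By the Sobolev and trace embeddings, $R\colon\Ll^2\to\Ll^r$ is bounded for some $r>2$. The Riesz--Thorin theorem shows that, for $2\le q\le d+1$, an application of $R$ lowers $1/q$ by at least $\min\{\frac12-\frac1r,\frac1{d+1}\}$. So there are $2=q_0<\dots<q_n=d+1$ with $R\Ll^{q_k}\subseteq\Ll^{q_{k+1}}$.

For $\uu=Ju\in D(\Aa)$ and $w:=\alpha Bu$, relation \eqref{Robin} gives
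\[
Ju=R\,(u+\alpha^{-1}w,\,0),\qquad Jw=R\big(\Aa\uu+(w,-\gamma\tr u)\big).
\]
We claim that $\uu\in D(\Aa^{k+1})$ implies $Ju,Jw\in\Ll^{q_k}$ for $0\le k\le n$. This is trivial for $k=0$. For the induction step, apply the hypothesis to $\uu$ and to $\Aa\uu$, and use the two identities. The case $k=n$ yields $u=J^*(u+\alpha^{-1}w,0)\in C^{0,\vartheta}(\overline\Omega)$.
\end{proof}

\end{document}
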